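\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ss}{\mathsf{S}}
\newcommand{\Us}{\mathsf{U}}
\newcommand{\Vs}{\mathsf{V}}
\newcommand{\avg}{\frac{1}{\binom{n}{k}} \sum_{|\Ss|=k}}
\DeclareMathOperator{\sgn}{sgn}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
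\end{center}

\begin{center}
{\huge Cotlar's identity and $\mathrm{X}_p$ inequalities} \\[4pt]
{\Large ---A short proof for discrete groups---}

\vskip20pt

{\large {\bf Abstract}}
\end{center}

\begin{quote}
\small We give a short proof of the inequalities of Cano-M\'armol, Conde-Alonso and Parcet for balanced Fourier truncations over discrete groups, in their full generality. It uses no estimates for Riesz transforms and none of the noncommutative Khintchine, Burkholder or Rosenthal inequalities. Their place is taken by Cotlar's identity and a single inequality of H\"older type, which is applied twice.
\end{quote}

\addtolength{\parskip}{+1ex}

\section*{\bf \large Introduction}

Let $f$ be a mean-zero function on the hypercube $\{\pm1\}^n$, and let $f_\Ss$ be its conditional expectation given the coordinates in $\Ss \subset [n] = \{1,\ldots,n\}$. Naor \cite{N16} showed that, for $p \ge 2$ and $k \in [n]$,
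\begin{equation} \label{Eq-Naor} \tag{$\mathrm{N}_p$}
\avg \|f_\Ss\|_p^p \, \lesssim_p \, \frac{k}{n} \sum_{j=1}^n \|\partial_j f\|_p^p + \Big( \frac{k}{n} \Big)^{\frac p2} \|f\|_p^p,
\end{equation}
where $\partial_j$ is the discrete derivative in the $j$-th coordinate. From this he obtained the metric $\mathrm{X}_p$ inequality of \cite{NS16} with the sharp scaling parameter. Cano-M\'armol, Conde-Alonso and Parcet \cite{CCP24} extended \eqref{Eq-Naor} to discrete groups, and our aim is to prove their two main theorems by elementary means.

We begin with their setting. Let $\G$ be a discrete group, $\lambda$ its left regular representation and $\mathcal{L}(\G)$ its von Neumann algebra, with the canonical trace. Fix an orthogonal action $\alpha$ of $\G$ on a real Hilbert space $\Hcal$ and a cocycle $\beta: \G \to \Hcal$, so that $\beta(gh) = \beta(g) + \alpha_g(\beta(h))$. An element $f = \sum_g \widehat f(g) \lambda(g)$ is \emph{mean-zero} if $\widehat f$ vanishes on the subgroup $\G_0 = \beta^{-1}(0)$. There is a \emph{spectral gap} $\sigma > 0$ if $\|\beta(g)\|^2 \ge \sigma$ outside $\G_0$. Given sets $\B_\Ss \subset \G$ indexed by $\Ss \subset [n]$, write
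$$f_\Ss = \sum_{g \in \B_\Ss} \widehat f(g) \lambda(g).$$
These truncations are \emph{admissible} if two conditions hold:
\begin{itemize}
\item For $2 \le p < \infty$, the maps $f \mapsto f_\Ss$ are completely bounded on $L_p(\mathcal{L}(\G))$, with a common bound $C_p$.

\vskip3pt

\item There is an orthogonal splitting $\Hcal = \Hcal_1 \oplus \cdots \oplus \Hcal_n$ for which $\beta(g)$ and $\beta(g^{-1})$ lie in $\bigoplus_{j \in \Ss} \Hcal_j$ whenever $g \in \B_\Ss$.
\end{itemize}
Each $u \in \Hcal$ defines a derivative $\partial_u \lambda(g) = 2\pi i \langle \beta(g), u \rangle \lambda(g)$. If $(u_{j\ell})_\ell$ is an orthonormal basis of $\Hcal_j$, then $\|\D_j f\|_p$ denotes the $L_p$-norm of
$$|\D_j f| = \Big( \sum_\ell |\partial_{u_{j\ell}} f|^2 \Big)^{\frac12}, \quad \mbox{where} \quad |x|^2 = x^*x.$$
The constants implicit in $\lesssim_p$ will depend only on $p$ and $C_p$.

\begin{ltheorem}[\cite{CCP24}] \label{ThmA}
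Suppose that the truncations are admissible and that there is a spectral gap $\sigma > 0$. If $2 \le p < \infty$ and $k \in [n]$, every mean-zero $f \in L_p(\mathcal{L}(\G))$ satisfies
$$\avg \|f_\Ss\|_p^p \, \lesssim_p \, \sigma^{-\frac p2} \, \frac kn \sum_{j=1}^n \Big[ \|\D_j (f)\|_p^p + \|\D_j(f^*)\|_p^p \Big] + \Big( \frac kn \Big)^{\frac p2} \|f\|_p^p.$$
\end{ltheorem}

The second result requires no gap. Operators $\partial_1, \ldots, \partial_n$ are called \emph{distinguished derivatives} if $\partial_u \circ \partial_j = \partial_u$ for all $j \in [n]$ and $u \in \Hcal_j$.

\begin{ltheorem}[\cite{CCP24}] \label{ThmB}
Suppose that the truncations are admissible and that $\partial_1, \ldots, \partial_n$ are distinguished derivatives. If $2 \le p < \infty$ and $k \in [n]$, every mean-zero $f \in L_p(\mathcal{L}(\G))$ satisfies
$$\avg \|f_\Ss\|_p^p \, \lesssim_p \, \frac kn \sum_{j=1}^n \Big[ \|\partial_j (f)\|_p^p + \|\partial_j(f^*)\|_p^p \Big] + \Big( \frac kn \Big)^{\frac p2} \|f\|_p^p.$$
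\end{ltheorem}

The proof in \cite{CCP24} rests on three substantial theorems. These are the dimension-free estimates for noncommutative Riesz transforms \cite{JMP18}, the noncommutative Khintchine inequality \cite{LP86}, and the Rosenthal inequality which Junge and Xu derived from their Burkholder inequality \cite{JX03,JX08}. Two later works simplify parts of this picture. Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Ricard \cite{GPPR} found a much shorter route to the Riesz transform estimates, which still goes through Khintchine inequalities and covers amenable groups by transference. Areshidze \cite{A26} deduced \eqref{Eq-Naor}, with the optimal order in $p$, from the martingale Rosenthal inequality. That argument reveals independent coordinates one at a time. It has no evident analogue here, since admissible truncations need not be nested and need not be conditional expectations.

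We keep the plan of \cite{N16,CCP24}, which is to pass to a square function and then sample its terms, but we choose a different square function. We take the Hilbert transform $Hf$ in a random Gaussian direction and average $|Hf|^2$ over that direction. Both halves of the plan then follow from Lemma \ref{Lem-Holder}, a direct consequence of the three lines theorem:
\begin{itemize}
\item[i)] \textbf{Square functions.} Cotlar's identity expresses $|Hf|^2 - |f|^2$ through the product $(Hf)^*f$. By the lemma, this product is small when the square function of $f^*$ is small. Hence the square functions of $f$ and $f^*$ cannot both be much smaller than $f$.

\vskip3pt

\item[ii)] \textbf{Sampling.} The norm of a random sum of positive operators is that of a Gram matrix. Its diagonal produces the first term in Theorems \ref{ThmA} and \ref{ThmB}. The rest is an average of products, to which the lemma applies again.
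\end{itemize}
Every step is proved below. We only assume the basic properties of tracial $L_p$-spaces (H\"older's inequality, duality and complex interpolation, see \cite{PX03}), the Kadison--Schwarz inequality, and the scalar Poincar\'e inequality $\mathrm{Var}(F) \le \int |\nabla F|^2$ for the standard Gaussian measure on $\R^N$. The price is a worse growth in $p$ of the implicit constants, see Remark \ref{Rem-Constants}.

Several ingredients are borrowed. Hilbert transforms in Gaussian directions come from Pisier's method \cite{P88}, their crossed product form from \cite{JMP18}, and the direct use of signs of Gaussian variables from \cite{GPPR}. Lemma \ref{Lem-Cotlar} is Cotlar's argument \cite{C55}, whose noncommutative versions are well known \cite{PX03,MR17}. Mei and Ricard \cite{MR17} also derived free Rosenthal inequalities from such an identity, with the help of Khintchine's inequality. Interpolating in the powers of a density and then absorbing a factor is a familiar device, see for instance \cite{P09}. Theorem \ref{Thm-Sampling} is a known form of Rosenthal's inequality \cite{JX08}, and its proof below starts with the decoupling of Bourgain and Tzafriri \cite{BT87}. What we believe to be new is the derivation of both i) and ii) from Lemma \ref{Lem-Holder}, and the use of martingale differences of Gaussian signs as a substitute for Riesz transforms.

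\section{\bf Hilbert transforms and balanced truncations}

Throughout, $2 \le p < \infty$, $q = p/2$ and $\M = \mathcal{L}(\G)$.

\subsection{Harmonic analysis in a Gaussian direction}

Let $u \mapsto \gamma(u)$ be a linear isometry from $\Hcal$ onto a space of centered real Gaussian variables which generate a probability space $\Omega$. The rule $\alpha_g(\gamma(u)) = \gamma(\alpha_g u)$ defines a measure-preserving action on $L_\infty(\Omega)$. Let $\N = L_\infty(\Omega) \rtimes \G$, so that $\lambda(g) b = \alpha_g(b) \lambda(g)$ for $b \in L_\infty(\Omega)$. The trace of $\N$ and the conditional expectations onto $\M$ and $L_\infty(\Omega) \rtimes \G_0$ act on $x = \sum_g b_g \lambda(g)$ by
$$\tau(x) = \int_\Omega b_e, \qquad \E x = \sum_{g \in \G} \Big( \int_\Omega b_g \Big) \lambda(g), \qquad \E_0 x = \sum_{g \in \G_0} b_g \lambda(g).$$
We call the functions $b_g$ the coefficients of $x$. For $x \in L_2(\N)$, put
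$$\|x\|_{p,c} = \big\| \E |x|^2 \big\|_q^{\frac12} \, \le \, \|x\|_p.$$
If $(\zeta_m)$ is an orthonormal basis of $L_2(\Omega)$ and $x_m = \sum_g \langle \zeta_m, b_g \rangle \lambda(g)$, then
\begin{equation} \label{Eq-Column}
\E |x|^2 = \sum_{g,h} \langle b_g, b_h \rangle \lambda(g^{-1}h) = \sum_m |x_m|^2.
\end{equation}
Thus $\|x\|_{p,c}$ is the $L_p$-norm of the column $(x_m)$, and it obeys the triangle inequality. Complete boundedness of the truncations, applied to this column, gives
\begin{equation} \label{Eq-Truncation}
\Big\| \sum_{g \in \B_\Ss} b_g \lambda(g) \Big\|_{p,c} \le \, C_p \|x\|_{p,c}.
\end{equation}

Set $\gamma_g = \gamma(\beta(g))$. This variable vanishes for $g \in \G_0$ and is almost surely nonzero otherwise. The cocycle law becomes
\begin{equation} \label{Eq-Cocycle}
\gamma_{gh} = \gamma_g + \alpha_g(\gamma_h), \quad \mbox{and so} \quad \gamma_{g^{-1}} = - \alpha_{g^{-1}}(\gamma_g).
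\end{equation}
A bounded Borel function $\phi: \R \to \C$ is the \emph{symbol} of the operator
$$\sum_g b_g \lambda(g) \, \mapsto \, \sum_g \phi(\gamma_g) b_g \lambda(g)$$
on $L_2(\N)$. By \eqref{Eq-Cocycle}, this operator commutes with $x \mapsto x^*$ if $\phi(-\xi) = \overline{\phi(\xi)}$. The \emph{Hilbert transform} $H$ is the operator with symbol $-i \sgn(\xi)$, where $\sgn(0) = 0$.

\begin{lemma} \label{Lem-Cotlar}
For $1 < r < \infty$, the norm of $H$ on $L_r(\N)$ is at most a constant $c_r \ge 1$ depending only on $r$. Moreover, if $r > 2$ and $x,y \in L_r(\N)$, then
\begin{equation} \label{Eq-Cotlar}
H(x) H(y) = xy - \E_0(x) \E_0(y) + H \big( x H(y) + H(x) y \big).
\end{equation}
\end{lemma}

\dem Let $x = b \lambda(g)$ and $y = b' \lambda(h)$ with $b,b'$ bounded, and put $\xi = \gamma_g$ and $\eta = \alpha_g(\gamma_h)$. Then $H(x) y = -i \sgn(\xi) xy$ and $x H(y) = -i \sgn(\eta) xy$. Since $\gamma_{gh} = \xi + \eta$, formula \eqref{Eq-Cotlar} reduces to the scalar identity
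$$\sgn(\xi + \eta) \big( \sgn \xi + \sgn \eta \big) = 1 + \sgn \xi \, \sgn \eta - 1_{\{\xi = \eta = 0\}}.$$
It therefore holds for finite sums of such elements. Applying it to $x^*$ and $x$, we see that a bound $c_r$ on $L_r(\N)$ implies
$$\|Hx\|_{2r}^2 \le 2 \|x\|_{2r}^2 + 2 c_r \|x\|_{2r} \|Hx\|_{2r},$$
so we may take $c_{2r} = 3c_r$. Starting from $c_2 = 1$, this covers the powers of $2$. Interpolation and duality cover the other exponents, and \eqref{Eq-Cotlar} extends by density. \fin

\subsection{A conditional H\"older inequality}

The next lemma holds, with the same proof, for any trace-preserving conditional expectation $\E: \N \to \M$ between von Neumann algebras with finite traces.

\begin{lemma} \label{Lem-Holder}
If $x \in L_p(\N)$ and $a \in L_p(\M)$, then
$$\|xa\|_q \, \le \, \|x\|_p^{1 - \frac1q} \, \|x\|_{p,c}^{\frac1q} \, \|a\|_p.$$
\end{lemma}

\dem Replacing $a$ by $|a^*|$ changes neither side. By approximation we may then take $a$ bounded, positive and invertible. Let $\frac1r = \frac12 + \frac1p$, so that $\frac1q = (1 - \frac1q) \frac1p + \frac1q \frac1r$. Imaginary powers of $a$ are unitary, so the three lines theorem for $z \mapsto x a^z$ on the strip $0 \le \mathrm{Re} \, z \le q$ gives
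$$\|xa\|_q \le \|x\|_p^{1 - \frac1q} \|x a^q\|_r^{\frac1q}.$$
To finish, use H\"older's inequality twice:
$$\|x a^q\|_r \le \|x a^{q-1}\|_2 \|a\|_p = \tau \big( \E(|x|^2) \, a^{p-2} \big)^{\frac12} \|a\|_p \le \|x\|_{p,c} \|a\|_p^q.$$
\fin

Our first application reads Cotlar's identity as a lower bound for $Hf$.

\begin{theorem} \label{Thm-Lower}
There is a constant $K_p$, depending only on $p$, such that every mean-zero $f \in L_p(\M)$ satisfies
$$\|f\|_p \, \le \, K_p \max \Big\{ \|H(f)\|_{p,c}, \|H(f^*)\|_{p,c} \Big\}.$$
\end{theorem}

\dem For $p = 2$ we have $\|Hf\|_{2,c} = \|f\|_2$. Let $p > 2$, normalize $\|f\|_p = 1$ and put $x = H(f)$, so that $x^* = H(f^*)$ and $\|x\|_p \le c_p$. Since $\E_0 f = 0$, applying $\E$ to \eqref{Eq-Cotlar} yields
$$|f|^2 = \E |x|^2 - \E H \big( f^* x + x^* f \big).$$
Take $L_q$-norms and use Lemma \ref{Lem-Holder} for the product $x^* f$:
$$1 \, \le \, \|x\|_{p,c}^2 + 2 c_q \|x^* f\|_q \, \le \, \|x\|_{p,c}^2 + 2 c_q c_p \|x^*\|_{p,c}^{\frac1q}.$$
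One of the last two terms is at least $\frac12$, so $K_p = (4 c_p c_q)^q$ works. \fin

The second application concerns random partial sums.

\begin{theorem} \label{Thm-Sampling}
If $a_1, \ldots, a_n \in L_q(\M)$ are positive and $k \in [n]$, then
$$\avg \Big\| \sum_{j \in \Ss} a_j \Big\|_q^q \, \lesssim_p \, \frac kn \sum_{j=1}^n \|a_j\|_q^q + \Big( \frac kn \Big)^q \Big\| \sum_{j=1}^n a_j \Big\|_q^q.$$
\end{theorem}

\dem Choose $\Ss$ uniformly among the sets of size $k$, and split it into $\Us$ and $\Vs$ by tossing a fair coin for each of its elements. Write $\mathbb{E}$ for the expectation over these choices, and set
$$a_\Ss = \sum_{j \in \Ss} a_j, \qquad z_\Ss = \sum_{j \in \Ss} a_j^{\frac12} \otimes e_{j1}, \qquad \mathrm{A} = \big( \mathbb{E} \|a_\Ss\|_q^q \big)^{\frac1q}.$$
Since $|z_\Ss|^2 = a_\Ss \otimes e_{11}$, we have $\|a_\Ss\|_q = \|z_\Ss z_\Ss^*\|_q$. An ordered pair of distinct elements of $\Ss$ falls in $\Us \times \Vs$ with probability $\frac14$, and therefore
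$$z_\Ss z_\Ss^* = \sum_{j \in \Ss} a_j \otimes e_{jj} + 4 \, \mathbb{E} \big[ z_\Us z_\Vs^* \, \big| \, \Ss \big].$$
Convexity and the polar decompositions of $z_\Us$ and $z_\Vs$ now give
$$\mathrm{A} \, \le \, \Big( \frac kn \sum_{j=1}^n \|a_j\|_q^q \Big)^{\frac1q} + 4 \Big( \mathbb{E} \big\| a_\Us^{\frac12} a_\Vs^{\frac12} \big\|_q^q \Big)^{\frac1q} =: \mathrm{A}_1 + 4 \mathrm{A}_2.$$
Given $\Vs$, each $j \notin \Vs$ lies in $\Us$ with probability $\frac{k - |\Vs|}{n - |\Vs|} \le \frac kn$. Hence $\mathbb{E}[a_\Us \, | \, \Vs] \le \frac kn a_{[n]}$. We apply Lemma \ref{Lem-Holder} in the algebra of $\M$-valued functions of $(\Us,\Vs)$, with the conditional expectation given $\Vs$. There, both $a_\Us^{1/2}$ and $a_\Vs^{1/2}$ have $L_p$-norm at most $\mathrm{A}^{1/2}$, because $a_\Us, a_\Vs \le a_\Ss$. We get
$$\mathrm{A}_2 \, \le \, \mathrm{A}^{1 - \frac1p} \Big( \frac kn \|a_{[n]}\|_q \Big)^{\frac1p}.$$
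Thus either $\mathrm{A} \le 2 \mathrm{A}_1$, or else $\mathrm{A} \le 8 \mathrm{A}_2$ and then $\mathrm{A} \le 8^p \frac kn \|a_{[n]}\|_q$. \fin

\subsection{Proof of Theorem \ref{ThmA}}

The spectral gap is used only in the first step, where it lets us replace the sign by a Lipschitz function.

\noindent \textbf{Step 1. Smoothing.} By \eqref{Eq-Cocycle}, the symbols $e^{is\xi}$ with $s \in \R$ define trace-preserving automorphisms of $\N$. For $t > 0$, the operator $P_t$ with symbol $e^{-t|\xi|}$ is their average against the Poisson kernel. In particular, $P_t$ is a contraction on every $L_r(\N)$ and $|P_t x|^2 \le P_t |x|^2$. The operator $H_t = H - H P_t$ has norm at most $2c_p$ on $L_p(\N)$. Its symbol $\phi_t$ is odd and of class $C^1$:
$$\phi_t(\xi) = -i \sgn(\xi) \big( 1 - e^{-t|\xi|} \big), \qquad \phi_t'(\xi) = -it e^{-t|\xi|}.$$
For $g \notin \G_0$ the density of $\gamma_g$ is at most $\sigma^{-1/2}$, whence $\int_\Omega e^{-2t|\gamma_g|} \le (t \sqrt\sigma)^{-1}$. So $P_t(\mathrm{id} - \E_0): L_r(\M) \to L_r(\N)$ has norm at most $(t \sqrt\sigma)^{-1/2}$ for $r = 2$, and at most $2$ for $r = \infty$. By interpolation, every mean-zero $f \in L_p(\M)$ satisfies
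$$\|Hf - H_t f\|_{p,c} \le c_p \|P_t f\|_p \le 2 c_p (t \sqrt\sigma)^{-\frac1p} \|f\|_p.$$
Fix $t = (4 c_p K_p)^p \sigma^{-1/2}$. The right hand side is then $\|f\|_p / (2K_p)$, and it can be absorbed in Theorem \ref{Thm-Lower}. Consequently, for all mean-zero $f \in L_p(\M)$,
\begin{equation} \label{Eq-Smooth}
\|f\|_p \, \le \, 2K_p \max \Big\{ \|H_t(f)\|_{p,c}, \|H_t(f^*)\|_{p,c} \Big\}.
\end{equation}

\noindent \textbf{Step 2. Sampling.} The Gaussian blocks $\gamma(\Hcal_1), \ldots, \gamma(\Hcal_n)$ are independent. Let $Q_j$ be the conditional expectation on $L_2(\Omega)$ given the first $j$ blocks, and put $d_j = Q_j - Q_{j-1}$. These are mutually orthogonal projections whose sum is $\mathrm{id} - \int_\Omega$, and $d_j$ annihilates every function of the blocks other than the $j$-th. We let $d_j$ act on $L_2(\N)$ coefficient by coefficient, which requires no invariance of $\Hcal_j$ under $\alpha$. Define
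$$a_j = \E |d_j H_t f|^2.$$
By orthogonality and \eqref{Eq-Column}, $\E | \sum_{j \in \Ss} d_j H_t f |^2 = \sum_{j \in \Ss} a_j$ for every $\Ss$. Since $\phi_t$ is odd, the coefficients of $H_t f$ have integral zero, and thus
$$\Big\| \sum_{j=1}^n a_j \Big\|_q^{\frac12} = \|H_t f\|_{p,c} \le 2 c_p \|f\|_p.$$
If $g \in \B_\Ss$, then $\phi_t(\gamma_g)$ depends only on the blocks in $\Ss$, so it is fixed by $\sum_{j \in \Ss} d_j$. In other words, $H_t(f_\Ss)$ is the truncation of $\sum_{j \in \Ss} d_j H_t f$ to $\B_\Ss$. By \eqref{Eq-Truncation},
$$\|H_t(f_\Ss)\|_{p,c}^p \, \le \, C_p^p \Big\| \sum_{j \in \Ss} a_j \Big\|_q^q.$$
Next, $(f_\Ss)^*$ is the truncation of $f^*$ to $\B_\Ss^{-1}$. The sets $\B_\Ss^{-1}$ are admissible with the same splitting and the same constant, as one sees by taking adjoints of matrices over $L_p(\M)$. So the same bounds hold for $H_t((f_\Ss)^*)$, with $f^*$ replacing $f$ in the definition of $a_j$. Apply \eqref{Eq-Smooth} to each $f_\Ss$ and average by means of Theorem \ref{Thm-Sampling}:
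\begin{equation} \label{Eq-Main}
\avg \|f_\Ss\|_p^p \lesssim_p \frac kn \sum_{j=1}^n \Big[ \|d_j H_t (f)\|_{p,c}^p + \|d_j H_t (f^*)\|_{p,c}^p \Big] + \Big( \frac kn \Big)^{\frac p2} \|f\|_p^p.
\end{equation}

\noindent \textbf{Step 3. Gradients.} By our choice of $t$, it remains to show that
\begin{equation} \label{Eq-Gradient}
\|d_j H_t f\|_{p,c} \le \frac{t}{2\pi} \|\D_j f\|_p
\end{equation}
whenever the right hand side is finite. Consider a finite sum $F = \sum_g \kappa_g \phi_t(\gamma_g)$ with $\kappa_g \in \C$. It is a $C^1$ Lipschitz function of finitely many Gaussian variables, and $d_j F$ is unchanged if we subtract from $F$ its average over the $j$-th block. The Poincar\'e inequality in that block therefore gives
$$\|d_j F\|_2^2 \, \le \, t^2 \sum_\ell \Big\| \sum_g \kappa_g \langle \beta(g), u_{j\ell} \rangle e^{-t|\gamma_g|} \Big\|_2^2.$$
Let $y \in \M$ have finite Fourier support. Choosing $\kappa_g = \widehat f(g) \widehat y(g^{-1}h)$ and summing over $h \in \G$, we obtain
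$$\big\| (d_j H_t f) y \big\|_2^2 \, \le \, \frac{t^2}{4\pi^2} \sum_\ell \big\| (P_t \partial_{u_{j\ell}} f) y \big\|_2^2.$$
Now $\|xy\|_2^2 = \tau(y^* \E(|x|^2) y)$, and Kaplansky's density theorem extends the inequality to all $y \in \M$. Hence, in $L_1(\M)$,
$$\E |d_j H_t f|^2 \, \le \, \frac{t^2}{4\pi^2} \sum_\ell \E |P_t \partial_{u_{j\ell}} f|^2 \, \le \, \frac{t^2}{4\pi^2} \, \E P_t \big( |\D_j f|^2 \big).$$
Taking $L_q$-norms proves \eqref{Eq-Gradient}. We use it for $f$ and $f^*$ in \eqref{Eq-Main} to conclude. \fin

\subsection{Proof of Theorem \ref{ThmB}}

No smoothing is needed. Step 2 used only that $H_t$ has an odd symbol, is bounded by $2c_p$ and satisfies \eqref{Eq-Smooth}. By Theorem \ref{Thm-Lower}, $H$ itself has these properties, so \eqref{Eq-Main} holds with $H$ in place of $H_t$. As $\partial_u \partial_j f = \partial_u f$ for all $u \in \Hcal_j$, the Fourier coefficients of $f$ and $\partial_j f$ can differ only at those $g$ with $\beta(g) \perp \Hcal_j$. For such $g$ we have $d_j \sgn(\gamma_g) = 0$. It follows that
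$$\|d_j H f\|_{p,c} = \|d_j H \partial_j f\|_{p,c} \le \|H \partial_j f\|_{p,c} \le c_p \|\partial_j f\|_p,$$
where the first inequality comes from \eqref{Eq-Column}, since $d_j$ is an orthogonal projection. The same holds for $f^*$, and the theorem follows. \fin

\begin{remark}
\emph{The orthogonal projection of $\sgn(\gamma_g)$ onto the Gaussian variables is $\sqrt{2/\pi} \, \gamma_g / \|\beta(g)\|$. Thus Riesz transforms are the first chaos of $H$, and Theorem \ref{Thm-Lower} is formally weaker than the lower estimate in \cite{JMP18}. In \cite{JMP18,GPPR} one projects onto the first chaos and computes the resulting norm with a Khintchine inequality. Keeping the whole sign preserves Cotlar's identity, and the projections $d_j$ supply all the orthogonality that the truncations require.}
\end{remark}

\begin{remark} \label{Rem-Constants}
\emph{The factor $\sigma^{-p/2}$ in Theorem \ref{ThmA} is the one found in \cite{CCP24}. Our constants are worse as functions of $p$. The absorption arguments make them grow faster than any polynomial even after taking $p$-th roots, whereas the optimal order on the hypercube is $p / \log p$ \cite{A26}.}
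\end{remark}

\begin{thebibliography}{99}

\bibitem{A26}
N.~Areshidze.
\newblock Sharp metric $X_p$ inequalities via martingales.
\newblock arXiv:2608.29367, 2026.

\bibitem{BT87}
J.~Bourgain and L.~Tzafriri.
\newblock Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis.
\newblock {\em Israel J. Math.}, 57:137--224, 1987.

\bibitem{CCP24}
A.I. Cano-M\'armol, J.M. Conde-Alonso, and J.~Parcet.
\newblock Trigonometric chaos and $\mathrm{X}_p$ inequalities, I: Balanced Fourier truncations over discrete groups.
\newblock {\em Anal. PDE}, 17:2561--2584, 2024. arXiv:2209.05986.

\bibitem{C55}
M.~Cotlar.
\newblock A unified theory of Hilbert transforms and ergodic theorems.
\newblock {\em Rev. Mat. Cuyana}, 1:105--167, 1955.

\bibitem{GPPR}
A.M. Gonz\'alez-P\'erez, J.~Parcet, J.~P\'erez Garc\'ia, and \'E.~Ricard.
\newblock Riesz-Schur transforms.
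\newblock arXiv:2411.09324, 2024.

\bibitem{JMP18}
M.~Junge, T.~Mei, and J.~Parcet.
\newblock Noncommutative Riesz transforms---dimension free bounds and Fourier multipliers.
\newblock {\em J. Eur. Math. Soc.}, 20:529--595, 2018.

\bibitem{JX03}
M.~Junge and Q.~Xu.
\newblock Noncommutative Burkholder/Rosenthal inequalities.
\newblock {\em Ann. Probab.}, 31:948--995, 2003.

\bibitem{JX08}
M.~Junge and Q.~Xu.
\newblock Noncommutative Burkholder/Rosenthal inequalities. II. Applications.
\newblock {\em Israel J. Math.}, 167:227--282, 2008.

\bibitem{LP86}
F.~Lust-Piquard.
\newblock In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 303:289--292, 1986.

\bibitem{MR17}
T.~Mei and \'E.~Ricard.
\newblock Free Hilbert transforms.
\newblock {\em Duke Math. J.}, 166:2153--2182, 2017.

\bibitem{N16}
A.~Naor.
\newblock Discrete Riesz transforms and sharp metric $X_p$ inequalities.
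\newblock {\em Ann. of Math.}, 184:991--1016, 2016.

\bibitem{NS16}
A.~Naor and G.~Schechtman.
\newblock Metric $X_p$ inequalities.
\newblock {\em Forum Math. Pi}, 4:e3, 2016.

\bibitem{P88}
G.~Pisier.
\newblock Riesz transforms: a simpler analytic proof of P.A. Meyer's inequality.
\newblock In {\em S\'eminaire de Probabilit\'es XXII}, Lecture Notes in Math. 1321, pages 485--501. Springer, 1988.

\bibitem{P09}
G.~Pisier.
\newblock Remarks on the non-commutative Khintchine inequalities for $0<p<2$.
\newblock {\em J. Funct. Anal.}, 256:4128--4161, 2009.

\bibitem{PX03}
G.~Pisier and Q.~Xu.
\newblock Non-commutative $L^p$-spaces.
\newblock In {\em Handbook of the Geometry of Banach Spaces}, Vol. 2, pages 1459--1517. North-Holland, 2003.

\end{thebibliography}

\end{document}
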